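\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\A}{\mat{A}} \newcommand{\B}{\mat{B}} \newcommand{\C}{\mat{C}}
\newcommand{\E}{\mat{E}} \newcommand{\F}{\mat{F}} \newcommand{\G}{\mat{G}}
\newcommand{\HH}{\mat{H}} \newcommand{\K}{\mat{K}} \newcommand{\M}{\mat{M}}
\newcommand{\N}{\mat{N}} \newcommand{\PP}{\mat{P}} \newcommand{\Q}{\mat{Q}}
\newcommand{\RR}{\mat{R}} \newcommand{\Sm}{\mat{S}} \newcommand{\T}{\mat{T}}
\newcommand{\U}{\mat{U}} \newcommand{\V}{\mat{V}} \newcommand{\W}{\mat{W}}
\newcommand{\X}{\mat{X}} \newcommand{\Y}{\mat{Y}}
\newcommand{\Sig}{\mathbf{\Sigma}} \newcommand{\Id}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}} \newcommand{\cR}{\mathcal{R}} \newcommand{\cG}{\mathcal{G}}
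\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}} \newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Learning Two Layer ReLU Networks Exactly by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of rank-$k$ weight matrices $\U^*\in\R^{m\times k}$ and $\V^*\in\R^{k\times d}$ from random examples $x$ with labels $\U^*f(\V^*x)$, where $f$ is the ReLU. Bakshi, Jayaram and Woodruff proved that for Gaussian examples the weights can be found \emph{exactly} in polynomial time. Their algorithm approximates the weights by tensor decomposition and then rounds the approximation.

We give a short, self-contained proof in which nothing is approximated. The identity $f(t)(f(t)-t)=0$ yields $k$ quadratic relations between an example and its label. One linear system finds the span of these relations, and two linear tests per example cut the span into the individual hidden units. For standard Gaussian inputs, $O(kd\,\kappa(\V^*))$ examples suffice, whatever the condition number of $\U^*$. The same proof works for any input density under which every pair of hidden units takes all four sign patterns with noticeable probability. We also include a short proof of the companion theorem on approximate recovery from noisy labels.
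\end{abstract}

\section{Introduction}

A basic test of our understanding of neural networks is whether the weights of a network can be reconstructed from its behavior on random inputs. We consider this question for one hidden layer of $k$ units with the ReLU activation $f(t)=\max\{t,0\}$. The learner sees a matrix $\X\in\R^{d\times n}$, whose columns are the examples, together with the labels
\[
\A=\U^*f(\V^*\X)\in\R^{m\times n}.
\]
Here $f$ acts on each entry, and the unknown matrices $\U^*\in\R^{m\times k}$ and $\V^*\in\R^{k\times d}$ both have rank $k$. Positive scalars pass through $f$, so we normalize the rows of $\V^*$ to unit length. To \emph{recover} the weights is to output $\U^*,\V^*$ up to a reordering of the hidden units.

The main theorem of Bakshi, Jayaram and Woodruff \cite{BJW} says that exact recovery takes polynomial time when the examples are Gaussian and $n\ge\poly(d,m,\kappa(\U^*),\kappa(\V^*))$, where $\kappa$ denotes the condition number. In this paper we show that this theorem needs only linear algebra and the fact that a non-zero polynomial is almost everywhere non-zero.

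\subsection{Our Contributions}

\paragraph{Gaussian Inputs.} We prove the theorem of \cite{BJW} in the following sharper form.

\medskip\noindent\textbf{Theorem \ref{thm:gauss}.} \textit{Let the columns of $\X$ be i.i.d.\ $\mathcal N(0,\Sig)$ for an unknown positive definite $\Sig$, and let $\A=\U^*f(\V^*\X)$. If
\[
n\ \ge\ 4\pi\,\kappa(\V^*)\sqrt{\kappa(\Sig)}\,\big(2kd+\ln(1/\delta)\big),
\]
then with probability at least $1-\delta$, Algorithm 1 recovers $\U^*,\V^*$ exactly in time $O(nk(kd^2+m))$.}

\medskip
Taking $\delta=1/\poly(d,m)$ gives the original statement. The algorithm is deterministic and is told neither $k$ nor any condition number. The number of examples does not depend on $m$ or $\kappa(\U^*)$.

\paragraph{General Inputs.} The Gaussian law is used only to bound the probability that two given units have given signs. What we prove first is Theorem \ref{thm:general}: if the inputs have a density and these probabilities are at least $p$, then $O((kd+\log(1/\delta))/p)$ examples suffice. Neither symmetry nor finite moments are required. The proof also covers biases and constant powers of the ReLU (Remarks \ref{rem:bias} and \ref{rem:power}). We do not treat the arbitrary rectified activations discussed in the appendix of \cite{BJW}.

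\paragraph{Noisy Labels.} A second theorem of \cite{BJW} recovers the weights to accuracy $\eps$ from labels with mean-zero sub-Gaussian noise. We reprove it as Theorem \ref{thm:noise}, assuming only finite variance. That proof adapts a known spectral method, and the exact result does not depend on it.

\subsection{Related Work}

\paragraph{Exact Recovery.} The proof in \cite{BJW} has two stages. The first approximates the rows of $\V^*$ up to sign by the tensor method of \cite{JSA}, which is transferred to the ReLU through a polynomial approximation and a bound on variation distance. (Independent component analysis, or the estimator of \cite{GKLW}, serves as an alternative first stage.) The second stage rounds to the sign pattern of $\V^*\X$, and uses the uniqueness of sparse vectors in the row span of $\A$ to fix the signs and remove the error. We need neither stage. We do keep two elementary observations from \cite{BJW}: two units disagree in sign with probability $\Omega(1/\kappa(\V^*))$, and on a fixed sign pattern one can argue by the non-vanishing of a polynomial.

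\paragraph{Approximate Recovery.} The work closest to ours is that of Ge, Kuditipudi, Li and Wang \cite{GKLW}. They give a quadratic test for whether a linear function of the label is a single hidden unit, and they linearize it to obtain the span of the rank-one matrices $w_iw_i^T$ that appear in Section \ref{sec:split}. We use the same idea of linearization. Their test is an identity between moments, so it requires symmetric inputs and holds only approximately on a finite sample. They then extract the $w_i$ as eigenvectors. Our identity holds on each example, and our extraction is by linear equations.

Hermite moments of ReLU networks are used for parameter recovery in \cite{ZSJBD,ATV}. Recent work \cite{DDWZ} learns positive sums of ReLUs in $L_2$ with no rank assumption. These methods all approximate the target.

\paragraph{Vanishing Polynomials.} Fitting polynomials that vanish on the data, and then using the data points to separate the linear pieces, is the idea of generalized principal component analysis \cite{VMS} and of algebraic identification of hybrid systems \cite{VSMS}. There the degree is the number of pieces, which for us would be $2^k$. We get by with degree two because of the identity $f(t)(f(t)-t)=0$. This identity is standard, for instance in the verification of networks \cite{RSL}. We have not found it used for exact recovery in the way it is used here.

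\subsection{Our Techniques}

\paragraph{Finding the Relations.} As $\U^*$ has full column rank, the $i$-th hidden value is a linear function $\ip{w_i}{y}$ of the label $y$. If $v_i$ is the $i$-th row of $\V^*$, every labeled example therefore satisfies
\[
\ip{w_i}{y}\big(\ip{w_i}{y}-\ip{v_i}{x}\big)=0 .
\]
This has the form $\ip{y}{\Sm y-\T x}=0$, which is linear in $(\Sm,\T)$. We must rule out solutions other than combinations of these $k$ relations. On each of the $2^k$ linear pieces of the network, a candidate relation is a polynomial in $x$. The key point is that, in suitable coordinates, each coefficient of this polynomial depends on the signs of \emph{at most two} units. A false relation thus fails on an entire quadrant, and a random example soon refutes it.

\paragraph{Separating the Units.} Among the true relations, the equation $\Sm y=0$ selects those built from units that are inactive on the example. The equation $\Sm y=\T x$ selects those built from active units. Each example thus splits the space of relations in two, and repeated splitting leaves one line per unit.

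\subsection{Roadmap}
Section \ref{sec:exact} contains the whole proof of exact recovery. Section \ref{sec:noise} treats noisy labels.

\subsection{Preliminaries}
We write $[k]=\{1,\dots,k\}$, and $\kappa(\W)=\sigma_1(\W)/\sigma_k(\W)$ for a matrix $\W$ of rank $k$. The rows of $\V^*$ are $v_1,\dots,v_k$, viewed as column vectors. Superscripts index examples and subscripts index coordinates. Thus $x^j$ is the $j$-th column of $\X$, and we put $z^j=\V^*x^j$ and $h^j=f(z^j)$. The matrix $\HH=f(\V^*\X)$ has columns $h^j$.

As in \cite{BJW}, running time is measured in the real RAM model. Algorithm 1 uses field operations and comparisons, plus $k$ square roots to normalize its output.

\begin{definition}
A distribution of $x\in\R^d$ is \emph{$p$-balanced} for $\V^*$ if it has a density and, for any one or two distinct units $a$, every assignment of signs to the values $\ip{v_a}{x}$ has probability at least $p>0$.
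\end{definition}

\section{An Exact Algorithm by Gaussian Elimination}\label{sec:exact}

Throughout this section $\A=\U^*f(\V^*\X)$, and the examples are i.i.d.\ from a $p$-balanced distribution. Subspaces are stored as bases, so each step below amounts to solving linear systems.

\begin{mdframed}[frametitle={Algorithm 1: ExactRecovery$(\A,\X)$},frametitlerule=true]
\begin{enumerate}
\item Let $\Y$ consist of a maximal linearly independent set of rows of $\A$, and let $y^1,\dots,y^n$ be its columns.
\item Compute the space $\cL$ of pairs of matrices $(\Sm,\T)$, with $\Sm$ symmetric, such that
\[ \ip{y^j}{\Sm y^j-\T x^j}=0\qquad\text{for all } j\in[n]. \]
\item Start a list containing only $\cL$. For $j=1,\dots,n$, replace each space $\cL'$ on the list by
\[ \{(\Sm,\T)\in\cL':\Sm y^j=0\}\quad\text{and}\quad\{(\Sm,\T)\in\cL':\Sm y^j=\T x^j\}, \]
discarding zero spaces.
\item From each space on the list take a non-zero $(\Sm,\T)$, and find $j$ with $\ip{y^j}{\Sm y^j}\neq0$. Scale the vector $\T^Ty^j/\ip{y^j}{\Sm y^j}$ to unit length and make it a row of $\V$.
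\item Solve $\A=\U f(\V\X)$ for $\U$.
\end{enumerate}
\texttt{Output:} $\U,\V$.
\end{mdframed}

\subsection{The Space of Quadratic Relations}

We first study Step 2 in terms of the hidden values. Consider pairs $(\PP,\Q)$ with $\PP\in\R^{k\times k}$ symmetric and $\Q\in\R^{k\times d}$. Such a pair \emph{holds at} $x$ if
\begin{equation}\label{eq:rel}
\ip{h}{\PP h-\Q x}=0,\qquad\text{where } h=f(\V^*x).
\end{equation}
Call the pair \emph{genuine} if $\PP$ is diagonal and $\Q=\PP\V^*$. A genuine pair holds at every $x$, because the left side of \eqref{eq:rel} is then $\sum_a\PP_{aa}h_a(h_a-\ip{v_a}{x})=0$.

\begin{lemma}\label{lem:one}
A fixed pair that is not genuine fails to hold at a random example with probability at least $p$.
\end{lemma}

\begin{proof}
Append rows to $\V^*$ to get an invertible $d\times d$ matrix $\widetilde\V$. Put $z=\widetilde\V x$ and $\RR=\Q\widetilde\V^{-1}$, so that $z$ has a density and $\Q x=\RR z$. For $a\in[k]$ let $s_a\in\{0,1\}$ indicate that $z_a>0$, so that $h_a=s_az_a$. The left side of \eqref{eq:rel} equals
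\begin{equation}\label{eq:expand}
g_s(z)=\sum_{a\le k}(\PP_{aa}-\RR_{aa})s_a\,z_a^2
+\sum_{a<b\le k}\big(2\PP_{ab}s_as_b-\RR_{ab}s_a-\RR_{ba}s_b\big)z_az_b
-\sum_{a\le k<b}\RR_{ab}s_a\,z_az_b .
\end{equation}
For each fixed $s\in\{0,1\}^k$ this is a polynomial in $z$, and the displayed monomials are distinct.

Suppose that every coefficient vanished for every $s$. Taking $(s_a,s_b)=(1,0),(0,1),(1,1)$ in the middle sum gives $\RR_{ab}=\RR_{ba}=\PP_{ab}=0$ for $a<b\le k$. The other two sums give $\RR_{aa}=\PP_{aa}$, and $\RR_{ab}=0$ for $b>k$. Then $\PP$ is diagonal and $\RR=[\PP\ \ 0]$, so the pair is genuine, contrary to assumption.

Hence some coefficient is non-zero for some $s$. It depends on at most two of the signs, so it is non-zero for the signs of a random example with probability at least $p$. Finally, $z$ almost surely avoids the zero sets of all the non-zero polynomials among the finitely many $g_s$.
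\end{proof}

\begin{lemma}\label{lem:all}
If $n\ge\frac2p\big(2kd+\ln(1/\delta)\big)$, then with probability at least $1-\delta$, every pair that holds at all of $x^1,\dots,x^n$ is genuine.
\end{lemma}

\begin{proof}
Let $\cG$ be the space of genuine pairs, and let $\cR_t\supseteq\cG$ be the space of pairs that hold at $x^1,\dots,x^t$. We have $\dim\cR_0=k(k+1)/2+kd\le2kd$. Put $\Phi_t=2^{\dim\cR_t}$ if $\cR_t\ne\cG$, and $\Phi_t=0$ otherwise. This sequence is non-increasing.

Condition on the first $t$ examples. If $\cR_t\neq\cG$, fix a pair in $\cR_t\setminus\cG$. By Lemma \ref{lem:one} it fails at $x^{t+1}$ with probability at least $p$, and then the dimension drops and $\Phi_{t+1}\le\Phi_t/2$. So $\Ex[\Phi_{t+1}]\le(1-p/2)\Ex[\Phi_t]$, which gives
\[
\Pr[\cR_n\ne\cG]\le\Ex[\Phi_n]\le2^{2kd}e^{-pn/2}\le\delta.\qedhere
\]
\end{proof}

\subsection{Separating the Hidden Units}\label{sec:split}

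The rest of the argument is deterministic.

\begin{theorem}[Exact Recovery for Balanced Input]\label{thm:general}
Let the examples be i.i.d.\ from a $p$-balanced distribution, and let $n\ge\frac2p(2kd+\ln(1/\delta))$. With probability at least $1-\delta$, Algorithm 1 recovers $\U^*,\V^*$ exactly in time $O(nk(kd^2+m))$.
\end{theorem}

\begin{proof}
Assume the conclusion of Lemma \ref{lem:all}, and also that no $z^j_i$ is zero, which holds almost surely. We go through the steps in order.

\emph{Step 1.} If $c^T\HH=0$, then the pair $(cc^T,0)$ holds at all examples. It is therefore genuine, so $cc^T\V^*=0$ and $c=0$. Thus $\HH$ has rank $k$, and so does $\A=\U^*\HH$. It follows that $\Y=\B\HH$ for an invertible $k\times k$ submatrix $\B$ of $\U^*$. The rows $w_1,\dots,w_k$ of $\B^{-1}$ are linearly independent and satisfy $\ip{w_i}{y^j}=h^j_i$.

\emph{Step 2.} Since $y^j=\B h^j$, a pair $(\Sm,\T)$ lies in $\cL$ exactly when $(\B^T\Sm\B,\B^T\T)$ holds at all examples, that is, when the latter pair is genuine. So $\cL$ consists of the pairs
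\[
(\Sm,\T)=\sum_{i=1}^kc_i\,\big(w_iw_i^T,\ w_iv_i^T\big),\qquad c\in\R^k .
\]
For $I\subseteq[k]$, let $\cL_I$ be the subspace on which $c$ is supported in $I$.

\emph{Step 3.} For a pair as above,
\[
\Sm y^j=\sum_ic_i\,h^j_i\,w_i
\qquad\text{and}\qquad
\Sm y^j-\T x^j=\sum_ic_i\,(h^j_i-z^j_i)\,w_i .
\]
The first vector is zero exactly when $c_i=0$ for all $i$ with $z^j_i>0$. The second is zero exactly when $c_i=0$ for all $i$ with $z^j_i<0$. So example $j$ splits $\cL_I$ into $\cL_{I^-}$ and $\cL_{I^+}$, where $I^-$ and $I^+$ are the units of $I$ with $z_i^j<0$ and $z_i^j>0$. The final list therefore has one space $\cL_I$ for each class $I$ of units whose signs agree on all examples.

Every class is a singleton. Indeed, if $a\neq b$ were in the same class, then $h^j_a(h^j_b-z^j_b)=0$ for all $j$. This is a relation of the form \eqref{eq:rel} with $\PP_{ab}=1/2$, so it is not genuine, a contradiction.

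\emph{Steps 4 and 5.} A non-zero element of $\cL_{\{i\}}$ has $\T^Ty^j=c_ih^j_iv_i$ and $\ip{y^j}{\Sm y^j}=c_i(h^j_i)^2$. As $\HH$ has rank $k$, some $j$ has $h^j_i>0$. For any such $j$ the ratio is $v_i/h^j_i$, a positive multiple of $v_i$. Hence $\V$ is $\V^*$ with its rows permuted. Since $f(\V\X)$ has rank $k$, the system in Step 5 has a unique solution, which is $\U^*$ with its columns permuted in the same way.

\emph{Running time.} Step 2 has $n$ equations in at most $2kd$ unknowns and costs $O(nk^2d^2)$. The spaces on the list have total dimension $k$, so Step 3 costs $O(k^3d)$ per example. The other steps cost $O(nk(m+kd))$.
\end{proof}

\subsection{Gaussian Inputs}

\begin{theorem}[Exact Recovery for Gaussian Input]\label{thm:gauss}
Let the examples be i.i.d.\ $\mathcal N(0,\Sig)$ with $\Sig$ positive definite, and let $n\ge4\pi\kappa(\V^*)\sqrt{\kappa(\Sig)}\,(2kd+\ln(1/\delta))$. With probability at least $1-\delta$, Algorithm 1 recovers $\U^*,\V^*$ exactly in time $O(nk(kd^2+m))$.
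\end{theorem}

\begin{proof}
The vector $\V^*x$ is distributed as $\W g$, where $\W=\V^*\Sig^{1/2}$ and $g\sim\mathcal N(0,\Id_d)$. One unit takes each sign with probability $1/2$. For two units, let $\theta$ be the angle between the corresponding rows $r,r'$ of $\W$. By rotational invariance, each of the four sign patterns has probability $\theta/(2\pi)$ or $(\pi-\theta)/(2\pi)$, and hence at least $\sin\theta/(2\pi)$. Moreover,
\[
\sin\theta=\frac{\min_t\|r-tr'\|_2}{\|r\|_2}\ge\frac{\sigma_k(\W)}{\sigma_1(\W)}\ge\frac1{\kappa(\V^*)\sqrt{\kappa(\Sig)}} .
\]
Theorem \ref{thm:general} therefore applies with $1/p=2\pi\kappa(\V^*)\sqrt{\kappa(\Sig)}$.
\end{proof}

This completes the proof of the main theorem. We note two extensions of Theorem \ref{thm:general}.

\begin{remark}[Biases]\label{rem:bias}
For labels $\U^*f(\V^*x+\beta)$, append a coordinate $1$ to each example and the column $\beta$ to $\V^*$. Balance now refers to the signs of $\V^*x+\beta$. In Lemma \ref{lem:one}, choose $\widetilde\V$ so that $z_{d+1}=1$. Then $(z_1,\dots,z_d)$ has a density and the monomials in \eqref{eq:expand} remain distinct. The rest is unchanged, with $d+1$ in place of $d$.
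\end{remark}

\begin{remark}[Powers of the ReLU]\label{rem:power}
Let $f(t)=\max\{t,0\}^r$ for a fixed positive integer $r$, so that $h_a(h_a-z_a^r)=0$. In \eqref{eq:rel} and in Steps 2 and 3, replace $x$ by the vector of its $D=\binom{d+r-1}{r}$ monomials of degree $r$, and correspondingly replace $v_a$ by the coefficient vector of $\ip{v_a}{x}^r$. The first two sums in \eqref{eq:expand} then involve $z_a^{2r}$ and $z_a^rz_b^r$. The third runs over the products $z_a^r\mu$, where $\mu$ is a monomial of degree $r$ other than $z_1^r,\dots,z_k^r$. These are all distinct, because the only monomial of degree $2r$ divisible by both $z_a^r$ and $z_b^r$ is their product. So the proofs apply with $D$ in place of $d$. Step 4 produces a positive multiple of the form $\ip{v_i}{x}^r$, and its gradient at the chosen example $x^j$ is a positive multiple of $v_i$.
\end{remark}

\section{An Approximate Algorithm for Gaussian Input and Noisy Labels}\label{sec:noise}

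Now let $\A=\U^*f(\V^*\X)+\E$, with columns $a^1,\dots,a^n$. The entries of $\X$ are i.i.d.\ $\mathcal N(0,1)$. The entries of $\E$ are i.i.d.\ with mean zero and variance $\sigma^2$, and are independent of $\X$. The width $k$ is given. As in \cite{BJW}, a scale for the labels must be fixed, and we take $\|\U^*\|_2=1$. For general $\U^*$, both $\sigma$ and the error in $\U$ are then measured relative to $\|\U^*\|_2$.

We use the observable operators of Anandkumar, Hsu and Kakade \cite{AHK}, formed from the first two Hermite moments of the labels. Following \cite{AHK}, we read the parameters from eigenvalues. This determines the signs of the rows of $\V^*$, so no separate procedure is needed for them.

\begin{mdframed}[frametitle={Algorithm 2: NoisyRecovery$(\A,\X,k)$},frametitlerule=true]
\begin{enumerate}
\item Let $\M=\frac2n\sum_ja^j(x^j)^T$, and for $u\in\R^d$ let $\N(u)=\frac{\sqrt{2\pi}}n\sum_ja^j\big(\ip{u}{x^j}x^j-u\big)^T$.
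\item Let the columns of $\F$ and $\G$ be the top $k$ left and right singular vectors of $\M$. Let $\lambda_1(u)\ge\dots\ge\lambda_k(u)$ be the real parts of the eigenvalues of
\[\K(u)=\F^T\N(u)\G\,(\F^T\M\G)^{-1}.\]
\item Draw $g\sim\mathcal N(0,\Id_d)$ and put $\tau=n^{-1/4}$. Set $\V_{it}=(\lambda_i(g+\tau e_t)-\lambda_i(g))/\tau$ for $i\in[k]$ and $t\in[d]$, and set $\U=\M\V^\dagger$.
\end{enumerate}
\texttt{Output:} $\U,\V$.
\end{mdframed}

\begin{lemma}\label{lem:moments}
$\Ex[\M]=\U^*\V^*$, and $\Ex[\N(u)]=\U^*\diag(\V^*u)\V^*$ for each fixed $u$.
\end{lemma}

\begin{proof}
The noise contributes nothing to either mean. For a unit vector $v$, write $x=\zeta v+x'$, where $\zeta\sim\mathcal N(0,1)$ and $x'\sim\mathcal N(0,\Id_d-vv^T)$ are independent. Then
\[
\Ex[f(\zeta)x]=\Ex[f(\zeta)\zeta]\,v=\frac v2,\qquad
\Ex[f(\zeta)(xx^T-\Id_d)]=\Ex[f(\zeta)(\zeta^2-1)]\,vv^T=\frac{vv^T}{\sqrt{2\pi}} .
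\]
Summing over the hidden units gives the claim.
\end{proof}

\begin{theorem}[Recovery with Noise]\label{thm:noise}
Let $\eps,\delta\in(0,1)$ and $n\ge\poly(d,m,\kappa(\U^*),\kappa(\V^*),\sigma,1/\eps,1/\delta)$. Algorithm 2 runs in time $\poly(n)$. With probability at least $1-\delta$, after a reordering of the hidden units, its output satisfies $\|\U-\U^*\|_F\le\eps$ and $\|\V-\V^*\|_F\le\eps$.
\end{theorem}

\begin{proof}
Let $\rho=2dm\,\kappa(\U^*)\kappa(\V^*)(1+\sigma)/(\eps\delta)$. Write $\alpha\lesssim\beta$ for $\alpha\le\rho^{O(1)}\beta$, and let $n$ be at least a sufficiently large constant power of $\rho$. By our normalizations, $\|\V^*\|_2\le\sqrt k$, $\sigma_k(\V^*)\ge1/\kappa(\V^*)$ and $\sigma_k(\U^*\V^*)\ge\sigma_k(\U^*)\sigma_k(\V^*)\gtrsim1$.

Each entry of $\M$ and of $\N(e_t)$ is an average of $n$ i.i.d.\ terms with second moment $O(k+\sigma^2)$. For $a\ne b$, the Gaussian $\ip{v_a-v_b}{g}$ has standard deviation at least $\sigma_k(\V^*)$. By Chebyshev's inequality, the bound on the Gaussian density and a union bound, the following hold together with probability at least $1-\delta$:
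\begin{itemize}
\item $\M,\N(e_1),\dots,\N(e_d)$ are within distance $\lesssim n^{-1/2}$ of their means;
\item $\|g\|_2\lesssim1$, and any two entries of $\V^*g$ differ by $\gtrsim1$.
\end{itemize}
Order the units so that the entries of $\V^*g$ decrease. Let $u$ be $g$ or one of the vectors $g+\tau e_t$. The entries of $\V^*u$ are within $\tau$ of those of $\V^*g$, so they also decrease, with gaps $\gtrsim1$.

Put $\B=\F^T\U^*$ and $\C=\V^*\G$. By Lemma \ref{lem:moments} and the linearity of $\N$, the matrices $\F^T\M\G$ and $\F^T\N(u)\G$ are within $\lesssim n^{-1/2}$ of $\B\C$ and $\B\,\diag(\V^*u)\,\C$ respectively. Also $\sigma_k(\F^T\M\G)=\sigma_k(\M)\gtrsim1$. Hence $(\F^T\M\G)^{-1}$, $(\B\C)^{-1}$ and $\B^{-1}=\C(\B\C)^{-1}$ all have norm $\lesssim1$, and the first two differ by $\lesssim n^{-1/2}$. Multiplying out,
\[
\big\|\B^{-1}\K(u)\B-\diag(\V^*u)\big\|_2\lesssim n^{-1/2}.
\]
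The Gershgorin discs of $\B^{-1}\K(u)\B$ are therefore disjoint, and each contains exactly one eigenvalue. This gives $|\lambda_i(u)-\ip{v_i}{u}|\lesssim n^{-1/2}$ for all $i$, and so $|\V_{it}-\V^*_{it}|\lesssim n^{-1/2}/\tau=n^{-1/4}$.

In particular $\sigma_k(\V)\gtrsim1$ and $\V\V^\dagger=\Id_k$. So $\U-\U^*=(\M-\U^*\V)\V^\dagger$ has norm $\lesssim n^{-1/4}$. Both errors are at most $\eps$ by the choice of $n$.

Finally, the singular vectors and eigenvalues need only be computed to inverse polynomial accuracy, which takes polynomial time. Indeed, we used only that $\|\F\|_2,\|\G\|_2\lesssim1$ and $\sigma_k(\F^T\M\G)\gtrsim1$, and an extra error of $n^{-1/2}$ in $\lambda_i(u)$ does not affect the bounds.
\end{proof}

\end{document}
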